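# The Reliability Function of Universal Decoding

Claude

*Autonomous unpublished manuscript*

## Abstract

*Universal decoders are designed to match the error probability of a random code under maximum likelihood decoding. At low rates the best codes are exponentially better than random codes. We determine how much of this gain survives when the decoder must be universal. For arbitrary channels, the answer is the random coding union bound with each transition probability clipped at the target error probability. It is achieved for every small family of output relabelings, and for some such family no code and decoder do better, up to polynomial factors. For discrete memoryless channels we obtain a single-letter exponent that is exact in the worst case over subexponential families, at all rates except possibly one. Universality over finite state channels already forces this exponent at zero rate, and at every rate when the channel is noisy enough. In particular, on a binary symmetric channel, a finite state universal scheme can beat the random coding exponent if and only if the crossover probability is below 0.01505….*

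## I. Introduction

A receiver that does not know the channel cannot use the maximum likelihood (ML) decoder, and must use one decoder for a whole family of channels. Such decoders were found for discrete memoryless channels (DMCs) by Goppa [2] and Csiszár and Körner [3], for finite state channels by Ziv [4] and Lapidoth and Ziv [5], and for separable families by Feder and Lapidoth [6]. Merhav [7] posed the problem relative to a family of metrics. Elkayam and Feder [1], [8] showed that any subexponential family of metrics can be merged through its pairwise error probabilities.

The benchmark in this theory is the error probability of a *random* code. Above the critical rate this benchmark is optimal, by the sphere packing bound [9]. At low rates it is exponentially worse than that of expurgated codes [10], and the optimal exponent is unknown even for a known binary symmetric channel (BSC).

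It is therefore natural to ask what the *best* code achieves with a universal decoder. Csiszár and Körner [11] asked for which channels the minimum entropy decoder attains the expurgated exponent. Tamir and Merhav [12] studied this question and conjectured that the exponent is attainable with a code and a decoder that are both independent of the DMC. Losses due to universality are known for decoding with erasures [13] and for classical-quantum channels [14]. These works do not determine the best exponent of a universal scheme below the critical rate.

In this paper we determine it, in the generality of [1]. Theorems 1 and 2 concern arbitrary channels at finite blocklength. They show that a *clipped* random coding bound decides which error probabilities can be attained when the labeling of the outputs is uncertain. Theorem 3 shows that for a DMC $W$ and codes of composition $P$, the answer is

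$$E_u(R,W)=\min_{V:\ I(P,V)\le R+H(V|P)}\Big[D(V\|W|P)+|I(P,V)-R|^+\Big].\tag{1}$$

Without the constraint on $V$, this is the random coding exponent $E_r(R,W)$. For every subexponential family, one scheme is universal for the family and attains (1) on all DMCs. For a suitable family of polynomial size, no universal scheme exceeds (1) on any noisy DMC, apart from one boundary rate. Theorem 4 gives a converse for finite state families, and yields an exact criterion for when random coding can be beaten in Ziv's setting.

Several of the tools are known. The decoder is the merged decoder of [1], [6], and Lemma 1 is a form of the minimax converse [15]–[17]. Removing rare confusions altogether goes back to the Gilbert–Varshamov argument; see [11], [18] for its use with types. Lemma 4 follows the usual probabilistic construction of expanders, and the proof of Theorem 4 uses binning in the manner of [19]. The contribution is the clipped bound, the exponent (1), and the converses, which apply to every code and decoder.

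## II. Notation

Alphabets are finite, $\log$ is to base 2, and $|t|^+=\max\{t,0\}$. A sequence is **subexponential** if it is $2^{o(n)}$. A **kernel** is a nonnegative function on $\mathcal X\times\mathcal Y$. In Sections III and IV a whole block is treated as one letter, so channels may have arbitrary memory.

From Section V on, bold letters denote sequences of length $n$. We use the method of types [3]: $T(P)$ is a type class and $T_V(\mathbf x)$ is a conditional type class, or shell. We write $V\ll W$ if $V$ vanishes wherever $W$ does.

## III. Preliminaries

A **code** is a list $x_1,\dots,x_M$ of inputs, and a **decoder** is a map $g:\mathcal Y\to\{1,\dots,M\}$. Their average error probability on the channel $W$ is $P_e(W)$.

Fix a prior $Q$ on $\mathcal X$. As in [1], the pairwise error probability of a metric $m$ is
$$p_m(x,y)=Q\{x':m(x',y)\ge m(x,y)\}.$$
For every $y$ and $v\ge0$,
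$$Q\{x:p_m(x,y)\le v\}\le v,\tag{2}$$
as one sees by considering a member of this set with the smallest metric.

**Definition 1.** For a kernel $A$, a metric $m$ and a real $M>0$, let
$$r(x)=\sum_yA(x,y)\min\{1,Mp_m(x,y)\},\qquad \rho(A,m)=\sum_xQ(x)r(x).$$
For a channel $W$, put $\rho(W)=\rho(W,W)$.

The quantity $\rho(W)$ is the random coding union bound [15]. For integer $M\ge2$ it is within a constant factor of the error probability of a random code under ML decoding [1, Lemma 1].

**Lemma 1.** *Let*
$$f_A(\beta)=\sum_y\max_{t\ge0}\Big[\sum_xQ(x)\min\{A(x,y),t\}-\beta t\Big],\qquad F(A)=\int_0^1f_A(u/M)\,du.$$
*Then $F(A)\le\rho(A,m)$ for every metric $m$. If $A$ is a nondecreasing function of $m$, then also $\rho(A,m)\le2F(A)$.*

The proof is given in Appendix A. The next lemma supplies all the codes in this paper.

**Lemma 2.** *Let $(A_\nu,m_\nu)$, $1\le\nu\le N$, be kernels and metrics, with $r_\nu$ as in Definition 1. Let $G\subseteq\mathcal X$ satisfy $Q(G)\ge1/2$. There are a code of $M$ words in $G$ and a decoder such that, for every message $w$ and every $\nu$,*
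$$\sum_{y:g(y)\ne w}A_\nu(x_w,y)\le8N^2r_\nu(x_w).\tag{3}$$

*Proof.* Draw $4M$ words independently from $Q$. Decode to the word that minimizes $\min_\nu p_{m_\nu}(x,y)$, which is the decoder of [1]. By (2) and the union bound, an independent word ties with or beats $x$ with probability at most $N\min_\nu p_{m_\nu}(x,y)$. Given $x_w$, the left side of (3) therefore has mean at most $4Nr_\nu(x_w)$.

By Markov's inequality, given $x_w$, inequality (3) holds for all $\nu$ with probability at least $1/2$. Each word thus lies in $G$ and satisfies (3) with probability at least $1/4$. Some realization has $M$ such words. Deleting the other words creates no new errors. ∎

The converses use two elementary lemmas.

**Lemma 3.** *Fix a code of $M$ words and a decoder.*

*(a) Suppose each of $k$ messages $w$ has a set of $s$ outputs on which $W(y|x_w)\ge a$, and the union of these sets has fewer than $ks/2$ elements. Then $P_e(W)\ge aks/(2M)$.*

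*(b) Take two disjoint groups of messages. Suppose each $y$ in a set $S$ has $W(y|x_w)\ge a$ for some $w$ in the first group, and $W'(y|x_{w'})\ge b$ for some $w'$ in the second. Then*
$$\frac{P_e(W)}a+\frac{P_e(W')}b\ge\frac{|S|}M.$$

*Proof.* Each output is decoded to one message. In (a), more than half of the $ks$ pairs $(w,y)$ are therefore errors. In (b), each $y\in S$ is an error for $w$ or for $w'$. ∎

**Lemma 4.** *Let $\mathcal B$ be a nonempty collection of subsets of a finite set $Z$. There is a permutation $\pi$ of $Z$ with the following property. For every $k\ge1$, if $U$ and $U'$ are each a union of at most $k$ members of $\mathcal B$ and*
$$\mu:=\frac{|U||U'|}{|Z|}\ge16k\ln(2|\mathcal B|),$$
*then $|U\cap\pi U'|\ge\mu/2$.*

*Proof.* For a uniformly random $\pi$, the size $|U\cap\pi U'|$ is hypergeometric with mean $\mu$. The Chernoff bound holds for sampling without replacement [20], so the size is below $\mu/2$ with probability at most $e^{-\mu/8}\le(2|\mathcal B|)^{-2k}$. For each $k$ there are at most $|\mathcal B|^{2k}$ pairs $(U,U')$ to consider. The total failure probability is at most $\sum_{k\ge1}4^{-k}<1$. ∎

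## IV. The Clipped Random Coding Bound

**Definition 2.** Let $W_1,\dots,W_K$ be channels from $\mathcal X$ to $\mathcal Y$, and let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_K)$ be positive target error probabilities. The pair $(M,\varepsilon)$ is **feasible** if some prior $Q$ satisfies
$$\sum_{\theta=1}^K\sum_{x,y}Q(x)\min\Big\{1,\frac{W_\theta(y|x)}{\varepsilon_\theta}\Big\}\min\{1,Mp_{W_\theta}(x,y)\}\le\frac12.\tag{4}$$

Without the first minimum, the left side would be $\sum_\theta\rho(W_\theta)/\varepsilon_\theta$. The only change is that transition probabilities are clipped at the target error probability.

A **relabeling** of $W$ is a channel $\pi W$ defined by $(\pi W)(\pi(y)|x)=W(y|x)$, where $\pi$ is a permutation of $\mathcal Y$. A decoder that knows $\pi$ loses nothing. Below, the designer knows a list of channels, but neither terminal knows which one is in use.

### A. Achievability

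**Theorem 1.** *Take any list of $N$ channels, each a relabeling of some $W_\theta$, and let $L=8N^2$. If $(LM,\varepsilon/L)$ is feasible, there are a code of $M$ words and a single decoder whose error probability is below $\varepsilon_\theta$ for every message, on every listed relabeling of $W_\theta$.*

*Proof.* Let $Q$ be a prior that witnesses feasibility. Let $G$ be the set of $x$ for which
$$\sum_{\theta,y}\min\{1,LW_\theta(y|x)/\varepsilon_\theta\}\,\min\{1,LMp_{W_\theta}(x,y)\}<1.$$
By Markov's inequality, $Q(G)\ge1/2$. For $x\in G$, every term has a factor smaller than 1. Removing $L$ from both factors therefore reduces every term by a factor of at least $L$.

To each listed channel $W=\pi W_\theta$ attach the kernel $\min\{1,W/\varepsilon_\theta\}$ and the metric $W$. The corresponding $r(x)$ does not depend on $\pi$, and we have shown that $r(x)<1/L$ on $G$. Lemma 2 gives a code with
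$$\sum_{y:g(y)\ne w}\min\{1,W(y|x_w)/\varepsilon_\theta\}<1.$$
No term of this sum can equal 1. The sum is thus exactly the error probability of message $w$ divided by $\varepsilon_\theta$. ∎

### B. The converse

Put
$$J=\lceil\log(16K|\mathcal Y|)\rceil,\qquad C=KJ^2,\qquad\Lambda=2^{11}C^2\ln(2|\mathcal X|).$$

**Theorem 2.** *Let $M\ge2C$, and suppose $(M/\Lambda,\Lambda\varepsilon)$ is not feasible. There is a list of at most $K+C$ relabelings of the $W_\theta$ with the following property. For every code of $M$ words and every decoder, there is a $\theta$ such that the average error probability exceeds $\varepsilon_\theta$ on a listed relabeling of $W_\theta$.*

*Proof.* We first use duality to attach a set of likely outputs to every input. We then choose permutations that make these sets collide, whatever the code.

*Step 1: duality.* Let $A_\theta=\min\{1,W_\theta/(\Lambda\varepsilon_\theta)\}$ and $\beta_j=2^{-j}\Lambda/M$. Lemma 1, with $M/\Lambda$ in place of $M$, gives $\sum_\theta F(A_\theta)>1/4$ for every prior. Each $f_{A_\theta}$ is nonincreasing and at most $|\mathcal Y|$, and $K|\mathcal Y|2^{-J}\le1/16$. Splitting the integral into dyadic intervals gives
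$$\sum_\theta\sum_{j=1}^J2^{-j}f_{A_\theta}(\beta_j)\ge\frac3{16}\qquad\text{for every }Q.$$

The left side is a maximum, over numbers $t_{\theta j}(y)\in[0,1]$, of a continuous function that is linear in $Q$ and concave in $t$. By the minimax theorem, one choice of $t$ satisfies, for every $x$,
$$\sum_{\theta,j}2^{-j}\sum_y\big[\min\{A_\theta(x,y),t_{\theta j}(y)\}-\beta_jt_{\theta j}(y)\big]\ge\frac3{16}.\tag{5}$$

*Step 2: the sets.* For $1\le i\le J$ let
$$Z_{\theta ji}=\{y:t_{\theta j}(y)\ge2^{-i}\},\qquad B_{\theta ji}(x)=\{y\in Z_{\theta ji}:A_\theta(x,y)\ge2^{-i}\}.$$
Every $v\in[0,1]$ satisfies $v-2^{-J}\le\sum_{i=1}^J2^{-i}\mathbf 1\{v\ge2^{-i}\}\le2v$. Hence (5) implies
$$\sum_{\theta,j,i}2^{-j-i}\Big(|B_{\theta ji}(x)|-\tfrac12\beta_j|Z_{\theta ji}|\Big)\ge\frac18.$$
There are $C$ terms, so each $x$ has a triple $(\theta,j,i)$ with
$$|B_{\theta ji}(x)|\ge s:=\Big\lceil\frac{2^{j+i}}{8C}+\frac{\beta_j|Z_{\theta ji}|}2\Big\rceil.\tag{6}$$
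Assign one such triple to $x$, and choose $B(x)\subseteq B_{\theta ji}(x)$ of size $s$. On $B(x)$ we have $W_\theta(y|x)\ge a:=2^{-i}\Lambda\varepsilon_\theta$.

For each triple that is used, apply Lemma 4 to $Z_{\theta ji}$ and the sets $B(x)$ of the inputs assigned to it. Extend the permutation by the identity, and call it $\pi_{\theta ji}$. The list consists of the channels $W_\theta$ and $\pi_{\theta ji}W_\theta$. It does not depend on the code.

*Step 3: an arbitrary code.* Some triple is assigned to the codewords of at least $M/C$ messages. Fix this triple, and write $Z$ and $\pi$ for its set and permutation. Take two disjoint groups of $k=\lfloor M/(2C)\rfloor\ge M/(4C)$ of these messages. Let $U$ and $U'$ be the unions of the sets $B(x_w)$ over the two groups.

If either union has fewer than $ks/2$ elements, Lemma 3(a) and (6) give
$$P_e(W_\theta)\ge\frac{aks}{2M}\ge\frac{2^j\Lambda\varepsilon_\theta}{64C^2}>\varepsilon_\theta.$$
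Otherwise, using both terms of (6),
$$\mu=\frac{|U||U'|}{|Z|}\ge\frac{k^2s^2}{4|Z|}\ge\frac{k^2s\beta_j}8\ge\frac{k2^i\Lambda}{256C^2}\ge16k\ln(2|\mathcal X|).$$
Thus $|U\cap\pi U'|\ge\mu/2$, and Lemma 3(b) gives
$$P_e(W_\theta)+P_e(\pi W_\theta)\ge\frac{a\mu}{2M}\ge\frac{\Lambda^2\varepsilon_\theta}{2^{11}C^3}>2\varepsilon_\theta.\qquad∎$$

**Remark 1.** For blocks of length $n$ over fixed alphabets and subexponential $K$, the list size in Theorem 2 and the factors $\Lambda$ and $L$ are all subexponential. The two theorems then match in rate and in exponent. For $K=1$ the list has $O(n^2)$ members and $\Lambda=O(n^5)$.

## V. The Exponent on a Memoryless Channel

We now require only random coding performance on a given family, and ask how well one can do at the same time on a given DMC.

Fix alphabets with at least two letters, a rate $R>0$, a positive distribution $P$ on $\mathcal X$, and types $P_n\to P$. Let $M=\lceil2^{nR}\rceil$, and let the prior $Q_n$ be uniform on $T(P_n)$.

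**Definition 3.** A **scheme** is a sequence of codes with $M$ words in $T(P_n)$, together with decoders. Its **exponent** on a DMC $W$ is $\liminf-\frac1n\log P_e(W^n)$. It is **universal** for a sequence of channel families $\mathcal F_n$ if
$$P_e(W')\le2^{o(n)}\rho(W')\tag{7}$$
uniformly over $W'\in\mathcal F_n$. It is **finite state universal** if (7) holds for each fixed finite state channel
$$W'(\mathbf y|\mathbf x)=\sum_{s_1,\dots,s_n}\prod_{t=1}^nW'(y_t,s_t|x_t,s_{t-1}),\qquad s_0=1.$$

This is universality for deterministic codes in the sense of [6], [8]. Given $W$, we abbreviate $D(V\|W|P)$, $I(P,V)$ and $H(V|P)$ to $D(V)$, $I(V)$ and $H(V)$. The functions $D$, $I$ and $I-H$ are convex and continuous on $\{V\ll W\}$. Put
$$R_0=\min_{V\ll W}[I(V)-H(V)],$$
so that (1) is infinite exactly when $R<R_0$. Call $W$ **noisy** if $I(W)<H(P)$, that is, if the output does not always determine the input.

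### A. Subexponential families

**Theorem 3.**

*(a) For any families $\mathcal F_n$ of subexponential size and any permutations $\pi_n$ of $\mathcal Y^n$, there is a scheme that is universal for $\mathcal F_n$, is finite state universal, and has exponent at least $E_u(R,W)$ on both $W^n$ and $\pi_nW^n$, for every DMC $W$.*

*(b) There are families $\mathcal F_n$ of polynomial size such that every scheme universal for them has exponent at most $E_u(R,W)$ on every noisy DMC $W$ with $R\ne R_0$.*

*(c) There are permutations $\pi_n$ such that, for every scheme and every DMC $W$ with $R\neq R_0$,*
$$\max\{P_e(W^n),P_e(\pi_nW^n)\}\ge2^{-nE_u(R,W)-o(n)}.$$

By (a) and (b), $E_u$ is the largest exponent that is compatible with universality over an arbitrary subexponential family. By (a) and (c), it is also the exact reliability function, for composition $P$, of a compound channel with two members.

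*Proof of (a).* Apply Lemma 2 to the following kernels, each used as its own metric:

1. the channels in $\mathcal F_n$;
2. for each array $\tau$ of counts of $(s_{t-1},x_t,y_t,s_t)$, with $\lfloor n^{1/3}\rfloor$ states, the number $A_\tau(\mathbf x,\mathbf y)$ of state sequences that produce $\tau$;
3. the indicators of $\mathbf y\in T_V(\mathbf x)$ and of $\mathbf y\in\pi_nT_V(\mathbf x)$, for all conditional types $V$.

Their number $N$ is subexponential. Take $G=\{\mathbf x\in T(P_n):r_\nu(\mathbf x)\le2N\rho(A_\nu,A_\nu)\text{ for all }\nu\}$, which has probability at least $1/2$. The left side of (3) is then at most $16N^3\rho(A_\nu,A_\nu)$. This proves universality for $\mathcal F_n$.

For large $n$, a fixed finite state channel is a combination $W'=\sum_\tau c_\tau A_\tau$ with $c_\tau\ge0$. By Lemma 1, $\rho(A_\tau,A_\tau)\le2\rho(A_\tau,W')$. Since $\rho$ is linear in the kernel, $P_e(W')\le32N^3\rho(W')$.

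On the shell $T_V(\mathbf x)$, the pairwise error probability of its indicator is at most $2^{-nI(V)+o(n)}$. By (3), the number of outputs in $T_V(\mathbf x_w)$ that are not decoded to $w$ is at most
$$2^{o(n)}\,|T_V(\mathbf x_w)|\,2^{-n|I(V)-R|^+},$$
uniformly in $V$ and $w$. This number is an integer, so it is zero unless $I(V)\le R+H(V)+o(1)$. Each remaining shell contributes at most $2^{-n[D(V)+|I(V)-R|^+]+o(n)}$ to the error probability. There are polynomially many shells, and compactness gives exponent at least $E_u(R,W)$. The same argument applies to $\pi_nW^n$.

*Preparation for (b) and (c).* We may assume $R>R_0$. It suffices to prove the bounds with $D(V)+|I(V)-R|^+$ in place of $E_u$, for every $V\ll W$ with $I(V)<R+H(V)$. Indeed, mixing a minimizer of (1) with a small multiple of a channel attaining $R_0$ makes the constraint strict. In (b) we may also assume $I(V)<H(P)$, by mixing in a still smaller multiple of $W$.

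Fix such a $V$ and write $D,I,H$ for its three values. Choose conditional types $V_n\to V$ with $V_n\ll W$. The shells $T_{V_n}(\mathbf x)$ have a common size $s$ and lie in one output type class $Z$. On them, $W^n(\mathbf y|\mathbf x)$ has a constant value $a$. We have
$$s=2^{nH+o(n)},\qquad|Z|=2^{n(I+H)+o(n)},\qquad a=2^{-n(D+H)+o(n)}.$$

Let $k=\lfloor M/2\rfloor$. If the shells of some $k$ messages cover fewer than $ks/2$ outputs, Lemma 3(a) gives
$$P_e(W^n)\ge2^{-nD-o(n)},\tag{8}$$
which suffices. When $I<R$ this happens for all large $n$, and (8) is the sphere packing bound. So assume that $I\ge R$ and that the shells of any $k$ messages cover at least $ks/2$ outputs.

*Proof of (c).* In each output type class, apply Lemma 4 to the collection of all shells contained in it. This defines $\pi_n$, and $\ln|\mathcal B|=O(n)$. For two disjoint groups of $k$ messages we have $\mu\ge2^{n(2R+H-I)-o(n)}$. Since $R+H>I$, the ratio $\mu/k$ grows exponentially, so Lemma 4 applies. By Lemma 3(b),
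$$P_e(W^n)+P_e(\pi_nW^n)\ge\frac{a\mu}{2M}\ge2^{-n(D+I-R)-o(n)}.$$

*Proof of (b).* We build one channel $W'$ for each conditional type $V_n$ and each power of two $c\le\min\{|T(P_n)|,|Z|\}$. Choose $c$ disjoint cells in $Z$, each of size $\lfloor|Z|/c\rfloor$. Let $\varphi$ map $T(P_n)$ to the cells as evenly as possible. Let $\pi$ be given by Lemma 4 for the collection of cells and $V_n$-shells. Let $W'(\cdot|\mathbf x)$ be uniform on $\pi(\varphi(\mathbf x))$, and define it arbitrarily for $\mathbf x\notin T(P_n)$. These polynomially many channels form $\mathcal F_n$. Each has $\rho(W')\le2M/c$.

Choose $\kappa$ with $I<\kappa<\min\{H(P),R+H\}$, and take $c=2^{\lceil n\kappa\rceil}$. This is allowed for large $n$, because $\kappa<H(P)$ and $\kappa<I+H$. Universality gives
$$P_e(W')\le2^{-n(\kappa-R)+o(n)}\to0.\tag{9}$$
The probability of correct decoding on $W'$ is at most the number of distinct cells $\varphi(\mathbf x_w)$ divided by $M$. So some $k$ messages have distinct cells. Let $U'$ be the union of these cells, and let $U$ be the union of the shells of $k$ other messages.

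Now $\mu\ge k^2s/(4c)$, and $\mu/k$ grows exponentially because $R+H>\kappa$. Lemmas 4 and 3(b) give
$$\frac{P_e(W^n)}a+\frac{|Z|}cP_e(W')\ge2^{n(R+H-\kappa)-o(n)}.$$
By (9), the second term is at most $2^{n(R+H+I-2\kappa)+o(n)}$, which is negligible because $\kappa>I$. Hence $P_e(W^n)\ge2^{-n(D+\kappa-R)-o(n)}$. Let $\kappa\downarrow I$. ∎

To compare $E_u$ with $E_r$, let $V^*$ minimize $D+I$. It is unique by strict convexity, and $R_{cr}=I(V^*)$ is the critical rate. Put
$$R_u=I(V^*)-H(V^*).$$

**Proposition 1.** *$E_u(R,W)=E_r(R,W)$ for $R\ge R_u$, and $E_u(R,W)>E_r(R,W)$ for $R<R_u$.*

*Proof.* For $R\le R_{cr}$, the unique unconstrained minimizer of $D+|I-R|^+$ is $V^*$. It satisfies the constraint in (1) exactly when $R\ge R_u$. For $R>R_{cr}$, a minimizer with $I>R$ can be moved toward $V^*$ until $I=R$ without increasing $D+I$. So some minimizer has $I\le R$, and it satisfies the constraint. ∎

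### B. Finite state families

The channels in Theorem 3(b) have memory that spans the whole block. When $I(V)<H(V)$, finite memory is enough.

**Theorem 4.** *Let $|\mathcal Y|\ge|\mathcal X|$, and let $W$ be a noisy DMC. Every finite state universal scheme has exponent at most $D(V)+|I(V)-R|^+$ on $W$, for every $V$ with $I(V)<H(V)$.*

*Proof.* As before, we may assume that $V\ll W$ and $I<H(P)$, and by (8) that $I\ge R$. Fix $\kappa$ with $I<\kappa<\min\{H,H(P)\}$, and put $\lambda=\kappa/H(P)<1$. We construct a finite state channel that carries $\kappa$ bits per symbol in a hash of its output. Since $\kappa<H$, noise of type $V$ can produce any typical hash value.

Let $\delta>0$ be small compared with $\kappa-I$ and $H-\kappa$. Constants in $O(\delta)$ do not depend on $\delta$, on $n$, or on the block length $\ell$ chosen next.

Call $u\in\mathcal X^\ell$ typical if its type is within $\eta$ of $P$. For small $\eta$ and large $\ell\ge2/\delta$, the atypical blocks have $P^\ell$-probability below $\delta/4$. Moreover, each typical $u$ has a shell $S(u)$, of conditional type close to $V$, such that
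$$|S(u)|\ge2^{\ell(H-\delta)},\qquad W^\ell(v|u)\ge2^{-\ell(D+H+\delta)}\quad(v\in S(u)).$$
The union $Z$ of these shells has at most $2^{\ell(I+H+\delta)}$ elements.

*Step 1: labels.* Split each type class $T\subseteq\mathcal X^\ell$ into $\lceil|T|^\lambda\rceil$ nearly equal parts. The part containing $u$ is its label $\varphi(u)$. Since $|T|P^\ell(u)\le1$,
$$P^\ell\{u':\varphi(u')=\varphi(u)\}\le2|T|^{1-\lambda}P^\ell(u)\le2P^\ell(u)^\lambda.\tag{10}$$
For small $\eta$ and large $\ell$, there are at most $2^{\ell(\kappa+\delta)}$ labels of typical blocks, and at most $|\mathcal Y|^\ell/3$ labels in all.

*Step 2: cells.* Assign each $v\in Z$ independently to at most one typical label, choosing each with probability $q=2^{-\ell(\kappa+\delta)-1}$. The blocks assigned to a label form its cell. The mean $q|S(u)|$ grows exponentially in $\ell$. By the Chernoff and union bounds, for large $\ell$ some outcome has the following properties:

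- each cell has at most $2q|Z|$ elements;
- each cell meets each $S(u)$ in at least $q|S(u)|/2$ elements;
- at least a third of $\mathcal Y^\ell$ is unassigned.

Give each remaining label a different unassigned block as its cell. All cells are then disjoint.

*Step 3: the channel.* Let $\gamma=(\min_xP(x))^{2\ell}$, and let $u_1,u_2,\dots$ be the input blocks. The first output block of $W'$ is uniform. Block $j+1$ is uniform on the cell of $\varphi(u_j)$ with probability $1-\gamma$, and uniform on $\mathcal Y^\ell$ otherwise. This is a finite state channel. Its state stores the previous input block and the inputs and outputs of the current block so far.

For two different labels, the Bhattacharyya coefficient of the output blocks is at most $2\sqrt\gamma$, by Cauchy–Schwarz on one cell and on its complement. Also,
$$\rho(W')\le M\max_{\mathbf x\in T(P_n)}\sum_{\mathbf x'}Q_n(\mathbf x')\sum_{\mathbf y}\sqrt{W'(\mathbf y|\mathbf x)W'(\mathbf y|\mathbf x')}.$$
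Bound $Q_n$ by $2^{o(n)}P^n$, so that the sum factors over blocks. By (10), each block $u_j$ whose output block is complete contributes at most $2P^\ell(u_j)^\lambda+2\sqrt\gamma\le4P^\ell(u_j)^\lambda$. These blocks contain all but $2\ell$ of the symbols, and $P^n(\mathbf x)^\lambda=2^{-n\kappa+o(n)}$. Universality therefore gives
$$P_e(W')\le M2^{-n(\kappa-\delta)+o(n)}\to0.\tag{11}$$

*Step 4: good messages.* By (11), the codewords have $(1-o(1))M$ distinct label sequences. By Lemma 5 in Appendix B, the law of a random block of a random codeword tends to $P^\ell$. Markov's inequality then shows that, for large $n$, at least $3M/4$ codewords have at most a fraction $\delta$ of atypical blocks. Choose at least $M/2$ such messages with distinct label sequences, and call them good.

*Step 5: counting.* Take distinct good messages $w,w'$. Call a complete block $j\ge2$ regular if block $j$ of $\mathbf x_w$ and block $j-1$ of $\mathbf x_{w'}$ are both typical. For large $n$, at most $3\delta n$ positions lie outside the regular blocks.

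Define a set $Y(w,w')$ of output sequences as follows. In a regular block $j$, the output lies both in $S(u_j(w))$ and in the cell of $\varphi(u_{j-1}(w'))$. At every other position, it is a fixed most likely $W$-output for the symbol of $\mathbf x_w$. By Step 2,
$$|Y(w,w')|\ge2^{n(H-\kappa-O(\delta))},$$
and every $\mathbf y\in Y(w,w')$ satisfies
$$W^n(\mathbf y|\mathbf x_w)\ge2^{-n(D+H+O(\delta))},\qquad W'(\mathbf y|\mathbf x_{w'})\ge2^{-n(I+H-\kappa+O(\delta))}.$$
The last bound uses the fact that every block has $W'$-probability at least $\gamma|\mathcal Y|^{-\ell}$.

There are thus at least $M^22^{n(H-\kappa-O(\delta))}$ triples $(w,w',\mathbf y)$ with $\mathbf y\in Y(w,w')$. A triple with $g(\mathbf y)=w$ is determined by $(w',\mathbf y)$ and is an error for $w'$. By (11), the number of such triples is at most
$$MP_e(W')\,2^{n(I+H-\kappa+O(\delta))}\le M^22^{n(I+H-2\kappa+O(\delta))}.$$
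This is a vanishing fraction of all triples, because $\kappa>I$. So at least half of the triples have $g(\mathbf y)\ne w$.

A pair $(w,\mathbf y)$ belongs to at most $2^{n/\ell}|\mathcal X|^{3\delta n}=2^{O(\delta)n}$ triples. Indeed, once the set of regular blocks is specified, $\mathbf y$ determines all but $3\delta n/\ell$ labels of $w'$, and the labels determine $w'$. Therefore
$$P_e(W^n)\ge\frac1M\,M^22^{n(H-\kappa-O(\delta))}\,2^{-n(D+H)}\ge2^{-n(D+\kappa-R+O(\delta))}.$$
Let $\delta\downarrow0$, and then $\kappa\downarrow I$. ∎

**Remark 2.** The proof uses only channels whose next state is a function of the current state, input and output. The converse therefore holds already for the class considered in [4] and in the finite state example of [1].

**Corollary 1.** *Let $W$ be as in Theorem 4 and have $R_0<0$, as is the case when all its entries are positive. Let $E_{fs}(R)$ be the supremum of the exponents on $W$ of finite state universal schemes.*

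1. *$E_{fs}(R)\to E_u(0,W)$ as $R\downarrow0$.*
2. *If $I(V^*)\le H(V^*)$, then $E_{fs}(R)=E_r(R,W)$ at every rate.*
3. *If $I(V^*)>H(V^*)$, then $E_{fs}(R)>E_r(R,W)$ for all $0<R<R_u$.*

*Proof.* Theorem 3(a) gives $E_{fs}\ge E_u$, and item 3 follows from Proposition 1. Since $R_0<0$, mixing extends Theorem 4 to all $V$ with $I(V)\le H(V)$. Hence $E_u(R,W)\le E_{fs}(R)\le E_u(0,W)$, and compactness gives item 1.

For item 2, apply the extended Theorem 4 to $V^*$ when $R\le R_{cr}$. When $R>R_{cr}$, the exponent $E_r$ has a minimizer with $I\le R$. Mix it with a small multiple of $V^*$ and apply (8). ∎

## VI. Examples

### A. The binary symmetric channel

Let the crossover probability be $0<p<1/2$, let $P$ be uniform, and let $h$ be the binary entropy function. By convexity and symmetry, the minimizer in (1) may be taken to be a BSC. The channel $V^*$ has crossover probability $d^*=\sqrt p/(\sqrt p+\sqrt{1-p})$, so $R_u=1-2h(d^*)$. For $R<R_u$,
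$$E_u(R,W)=-d\log p-(1-d)\log(1-p),\qquad h(d)=\frac{1-R}2,\quad d<\frac12.$$

Let $d_0=h^{-1}(1/2)=0.1100\ldots$. Then $R_u\le0$ exactly when
$$p\ge p_0=\frac{d_0^2}{d_0^2+(1-d_0)^2}=0.01505\ldots.$$
For $p\ge p_0$, no finite state universal scheme beats the random coding exponent at any rate. The entire gain of expurgation is lost.

For $p<p_0$, part of the gain survives. The exponents in bits as $R\downarrow0$ are shown below, with the last column taken from [9].

| $p$ | Random coding | Best finite state universal scheme | Known channel |
|---|---|---|---|
| $0.1$ | $0.322$ | $0.322$ | $0.368$ |
| $0.001$ | $0.912$ | $1.098$ | $1.992$ |
| $p\to0$ | $\to1$ | $\sim0.110\log\frac1p$ | $\sim0.25\log\frac1p$ |

### B. Additive noise with memory

Let the block be an element of a finite abelian group of order $\Omega$. Suppose the noise patterns have distinct probabilities $q_1>q_2>\cdots$. With the uniform prior, pattern $i$ has pairwise error probability $i/\Omega$, and (4) becomes
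$$\sum_i\min\{1,q_i/\varepsilon\}\,\min\{1,Mi/\Omega\}\le\frac12.$$
No other prior lowers the left side by more than a factor of two, because $F$ is convex in the prior and invariant under translation.

The patterns with $i\le\frac12\sqrt{\Omega/M}$ contribute at most $1/4$, whatever their probabilities. A universal scheme can therefore correct roughly the first $\sqrt{\Omega/M}$ patterns with certainty, and it pays the random coding price on the others. By Theorem 2, this is optimal up to the factors in Remark 1.

## VII. Summary and Conclusions

The performance of the best code under universal decoding is described by the random coding union bound, clipped at the target error probability. The merged decoder of [1], [6] achieves this bound with an expurgated code, and in the worst case over small families no other code and decoder improve on it. For a DMC the resulting exponent is (1). It is exact below the critical rate, where the reliability function of a known channel is still open.

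Two questions remain. For finite state families and channels with $R_u>0$, we have determined the exponent only as $R\downarrow0$ and above the critical rate. Between these rates, Theorems 3(a) and 4 give bounds that need not coincide. In addition, the converses use channels with memory, so they do not determine the best exponent of a scheme that needs to be universal only over the DMCs on the given alphabets.

## Appendix A: Proof of Lemma 1

Fix $y$. For $z\ge0$ let $S_z=\{x:A(x,y)>z\}$ and $\omega(z)=Q(S_z)$. The bracket in the definition of $f_A$ equals $\int_0^t(\omega(z)-\beta)\,dz$. Since $\omega$ is nonincreasing, its maximum over $t$ is $\int_0^\infty|\omega(z)-\beta|^+dz$. The contribution of $y$ to $F(A)$ is therefore $\int_0^\infty\psi(\omega(z))\,dz$, where
$$\psi(\omega)=\int_0^1|\omega-u/M|^+du\ge\tfrac12\omega\min\{1,M\omega\}.$$

The contribution of $y$ to $\rho(A,m)$ is $\int_0^\infty\chi(z)\,dz$, where
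$$\chi(z)=\sum_{x\in S_z}Q(x)\min\{1,Mp_m(x,y)\}=\int_0^1Q\{x\in S_z:p_m(x,y)>u/M\}\,du.$$
By (2), $\chi(z)\ge\psi(\omega(z))$, which proves the first claim.

If $A$ is a nondecreasing function of $m$, then $p_m(x,y)\le\omega(z)$ on $S_z$. Hence $\chi(z)\le\omega(z)\min\{1,M\omega(z)\}\le2\psi(\omega(z))$. ∎

## Appendix B: Block Statistics of Universal Codes

**Lemma 5.** *Let $|\mathcal Y|\ge|\mathcal X|$ and $0<R<H(P)$, and fix $\ell$. For a finite state universal scheme, choose a message and one of the $\lfloor n/\ell\rfloor$ blocks of its codeword uniformly at random. The law $\sigma_n$ of this block tends to $P^\ell$.*

*Proof.* Regard $\mathcal X$ as a subset of $\mathcal Y$, and let $U_t(y|x)=t\,\mathbf 1\{y=x\}+(1-t)P(y)$. The information $I(P,U_t)$ increases strictly from $0$ to $H(P)$, so it equals $R$ at some $t_0\in(0,1)$. For $t>t_0$, the random coding bound $\rho(U_t^n)$ decays exponentially [3]. Universality gives $P_e(U_t^n)\to0$.

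Let $\sigma$ be a limit point of $\sigma_n$. Fano's inequality, memorylessness and concavity of mutual information give $I(\sigma,U_t^\ell)\ge\ell R$ for all $t>t_0$. By continuity this also holds for $U=U_{t_0}$. The $\ell$ marginals of $\sigma$ average to $P$, so
$$\ell R\le I(\sigma,U^\ell)=\ell I(P,U)-D\big(\sigma U^\ell\,\|\,(PU)^\ell\big).$$
Since $I(P,U)=R$, we get $\sigma U^\ell=P^\ell U^\ell$. The rows of $U$ are linearly independent, and hence so are those of $U^\ell$. Thus $\sigma=P^\ell$. ∎
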